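\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\calP}{\mathcal P}
\newcommand{\calN}{\mathcal N}
\newcommand{\calU}{\mathcal U}
\newcommand{\calX}{\mathcal X}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dapp}{\delta_{\mathrm{approx}}}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\smax}{\sigma_{\max}}

\title{An Elementary Approach to the Convergence Rate of the Sieve MLE in Conditional Deep Generative Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit likelihood-based distribution regression, in which the response is the output of a conditional generator observed with Gaussian noise. The main theorem of Kumar, Yang and Lin bounds the Hellinger error of a sieve maximum likelihood estimator (MLE) in this model by the entropy and the approximation error of the generator class. Its proof combines a bracketing estimate with the empirical process inequalities of Wong and Shen. We give a short proof that needs neither. A Gaussian kernel with a narrow plateau inserted at its peak dominates all nearby kernels and has mass barely above one. This reduces the sieve to finitely many functions, and Markov's inequality for the cube root of a likelihood ratio handles each of them. The argument also sharpens the theorem: the failure probability is purely exponential, the constants are explicit, and no uniform bound on the generators is required.
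\end{abstract}

\noindent\textbf{Keywords:} Distribution Regression; Conditional Deep Generative Models; Sieve MLE; Hellinger Convergence; Upper Envelopes.

\section{Introduction}

Distribution regression asks for the whole law of a response $Y\in\R^D$ given a predictor $X$. A conditional generative model describes this law by a rule for sampling from it:
\begin{equation}\label{eq:model}
Y=G_*(Z,X)+\eps,\qquad \eps\sim\mathsf N(0,\sigma_*^2I_D),
\end{equation}
where $Z$ is a latent variable with known distribution and $G_*$ is an unknown generator. The model is suited to responses that lie near a low-dimensional set. One fits it by maximizing the likelihood over the noise level and over a class of generators, usually deep neural networks.

The theory of this estimator was developed by \citet{chae} without predictors and by \citet{kyl} with them. Theorem~1 of \citet{kyl} is the general result from which their convergence rates for networks are derived. It says that the Hellinger error is at most of the order of an entropy term plus the approximation error of the generator divided by $\sigma_*$. The smallest noise level allowed in the fit enters only through a logarithm.

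The existing proof has three parts. It first constructs Hellinger brackets from uniform bounds on differences of densities and a truncation of the response space. It then verifies an entropy integral condition, in order to apply Theorems~1 and~4 of \citet{wongshen}, which rest on chaining for truncated log-likelihood ratios. Finally, it bounds two moments of the log-likelihood ratio of an approximating density.

The theorem needs much less. The entropy it assumes is logarithmic in the resolution, so a single very fine cover costs only a logarithm that is already present in the rate. Moreover, an upper bound on the likelihood needs only upper bounds on the densities, and these can be built on the Gaussian kernel before the latent variable is integrated out.

\subsection{List of contributions}
\begin{itemize}[leftmargin=*,itemsep=0pt]
\item We prove Theorem~1 of \citet{kyl} from Gaussian integrals and the inequalities of H\"older and Markov. No result on likelihood ratios, concentration or empirical processes is invoked. Two misprints in the original statement are discussed in Section~\ref{sec:compare}.
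\item In place of the bracketing estimate we use one explicit envelope (Lemma~\ref{lem:envelope}). It treats location and scale together, and it dominates by monotonicity alone. No Lipschitz estimate or tail truncation is needed.
\item We control the stochastic and approximation errors by a single moment of order $1/3$. As a result, the failure probability $5e^{-C_1n\eps_n^{*2}}+C_2/n$ improves to $e^{-n\eps_n^{*2}/6}$. The constant in the rate $\eps_n^*$ is explicit and does not depend on the size of the generators.
\end{itemize}

\subsection{Other relevant literature}
The bracketing route remains in use for this model: \citet{martinez} follow it for stratified supports, with the same form of failure probability. The recent general sieve theorems of \citet{kaji} and \citet{tianshen} also work with bracketing integrals.

Our ingredients have clear precedents. Markov's inequality for a root of the likelihood ratio, followed by a union bound, is a classical device; see \citet{barroncover}, and \citet{zhang} for its use with upper brackets. \citet{wongshen} already obtain exponential tails when approximation is measured by a divergence of $\chi^2$ type. Fractional moments of likelihood ratios under misspecification appear in \citet{kleijn}.

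The closest general argument is Proposition~B.1 of \citet{foster}, an elementary bound for the MLE in terms of a one-sided covering number of the log-densities and a $\chi^2$ misspecification term. It takes the cover as given, treats the two errors on separate events, and uses the Hellinger triangle inequality. Our probabilistic step is a variant in which H\"older's inequality merges the two errors.

For Gaussian models, \citet[Appendix~G]{nguyenho} and \citet[Appendix~E.2]{nguyenetal} analyze the MLE through upper functions of mass close to one, in finite-dimensional admixtures and mixtures of experts respectively. Bracketing the components of a mixture separately is used by \citet{genovese}. \citet{ghosal} use a flat-topped Gaussian as a single envelope for a whole mixture class, to control its tails. We use such a shape locally, with a plateau so narrow that it serves as the upper bracket itself. Our contribution is to combine this envelope with the one-moment argument into a complete proof for general generator classes with unknown noise level.

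\section{Distribution regression with conditional generative models}

Let $X$ have law $\mu_X^*$ on $\calX$, let $Z$ have law $P_Z$ on $\calZ$, and let $\phi_\sigma$ be the density of $\mathsf N(0,\sigma^2I_D)$. A generator $g:\calZ\times\calX\to\R^D$ and a noise level $\sigma>0$ determine the conditional density
\[
p_{g,\sigma}(y|x)=\int\phi_\sigma\big(y-g(z,x)\big)\,dP_Z(z).
\]
This is a strictly positive probability density with respect to $\nu(dx,dy)=\mu_X^*(dx)\,dy$. We measure error by the Hellinger distance, given by
\begin{equation}\label{eq:hellinger}
d_H^2(p_1,p_2)=\int(\sqrt{p_1}-\sqrt{p_2})^2\,d\nu=2-2\int\sqrt{p_1p_2}\,d\nu .
\end{equation}
For generators we write $\|g\|=\sup_{z,x}|g(z,x)|_\infty$, and $\calN(\delta,\F)$ is the $\delta$-covering number of a class $\F$ in this norm. Other conventions are listed in Appendix~\ref{app:notation}.

\begin{assumption}[True distribution]\label{as:true}
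The pairs $(X_i,Y_i)$, $1\le i\le n$, are independent copies of $(X,Y)$ in \eqref{eq:model}, where $X$, $Z$ and the noise are independent. Thus each pair has $\nu$-density $p_*=p_{G_*,\sigma_*}$.
\end{assumption}

\subsection{Convergence rate of the sieve MLE}

Fix a class $\F$ of generators and numbers $0<\smin\le\smax<\infty$, and put
\[
\calP=\big\{p_{g,\sigma}:g\in\F,\ \sigma\in[\smin,\smax]\big\}.
\]
A \emph{sieve MLE} with tolerance $\eta_n\ge0$ is an estimator $\widehat p\in\calP$ such that
\begin{equation}\label{eq:mle}
\sum_{i=1}^n\log\widehat p(Y_i|X_i)\ \ge\ \sup_{p\in\calP}\sum_{i=1}^n\log p(Y_i|X_i)-\eta_n .
\end{equation}

The first result replaces $\calP$ by finitely many functions that are almost densities.

\begin{lemma}\label{lem:envelope}
Let $n\ge1$ and $r=\smin/(4Dn^2)$. There is a family $\calU$ of at most $(\smax/r)\,\calN(r,\F)$ positive functions, each with $\int u\,d\nu\le1+n^{-2}$, such that every $p\in\calP$ satisfies $p\le u$ everywhere for some $u\in\calU$.
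\end{lemma}

Lemma~\ref{lem:envelope} is proved in Appendix~\ref{app:lemma}. It leads to the main theorem, whose proof is in Appendix~\ref{app:theorem}.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{as:true} hold with $n\ge1$, $\smin\le1$ and $\sigma_*\in[\smin,\smax]$. Suppose that, for some $\xi,A\ge1$ and $\delta_*>0$,
\begin{equation}\label{eq:entropy}
\log\calN(\delta,\F)\le\xi\big\{A+(1\vee\log\delta^{-1})\big\}\qquad\text{for all }\delta\in(0,\delta_*],
\end{equation}
and that $\|G-G_*\|\le\dapp$ for some $G\in\F$. Take any $C_3\ge12\sqrt{D+\log_+\smax}$ and set
\begin{equation}\label{eq:rate}
\eps_n^*=C_3\left(\sqrt{\frac{\xi\{A+\log(n/\smin)\}}{n}}\ \vee\ \frac{\dapp}{\sigma_*}\right).
\end{equation}
If $\eta_n\le n\eps_n^{*2}/6$ and $\eps_n^*\le\sqrt2\,\delta_*$, then every sieve MLE satisfies
\[
P_*\big(d_H(\widehat p,p_*)>\eps_n^*\big)\le e^{-n\eps_n^{*2}/6}.
\]
\end{theorem}

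The first term of \eqref{eq:rate} pays for a union bound over $\calU$. The second pays for comparing the fitted likelihood with that of $p_{G,\sigma_*}$, since $p_*$ need not belong to the sieve.

\subsection{Relation to the original statement}\label{sec:compare}

Theorem~1 of \citet{kyl} has the rate \eqref{eq:rate} with an unspecified $C_3(D,K,\smax)$, and the probability bound $5e^{-C_1n\eps_n^{*2}}+C_2/n$. It assumes in addition that $\|g\|\le K$ on $\F$, that $\dapp\le1\wedge\delta_*$, and that $\delta_*$ is a particular constant depending on $D$. Theorem~\ref{thm:main} therefore implies it, with $C_1=1/6$ and any $C_2\ge0$, and can replace it in the applications to sparse and fully connected networks.

\begin{remark}[The loss]
\citet{kyl} also use $d_H$ for the $\mu_X^*$-average of the Hellinger distances between the conditional laws. By Jensen's inequality this average is at most the distance in \eqref{eq:hellinger}, so Theorem~\ref{thm:main} covers that loss too.
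\end{remark}

\begin{remark}[Two misprints]\label{rem:misprints}
The original statement assumes ``$s\ge1$'' without defining $s$. This is the condition $\xi\ge1$: the original proof writes both $s+1$ and $\xi+1$ for the same entropy coefficient, and absorbs it into a multiple of $\xi$.

Also, the log-likelihood is defined there with a factor $1/n$, whereas the condition $\eta_n\le n\eps_n^{*2}/6$ belongs to the sum in \eqref{eq:mle}. For the average, the equivalent tolerance is $\eps_n^{*2}/6$. Appendix~\ref{app:tolerance} shows that the statement is false if the average is allowed tolerance $n\eps_n^{*2}/6$.
\end{remark}

\section{Discussion}

The Hellinger rate of the sieve MLE follows from two properties of the Gaussian kernel. Small changes of location and scale fit under one function of mass close to one, and a small shift has $\chi^2$ divergence quadratic in its size. Both properties survive integration over $Z$ and $X$. This is why neither the latent distribution, the design nor the range of the generators appears in the constants.

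Two extensions beyond the theorem would call for more work. When the entropy grows polynomially in $1/\delta$, a single cover can lose in the rate, and chaining becomes useful again. Also, our proof uses an exponential moment of $|G-G_*|_2^2/\sigma_*^2$, so it does not cover approximation in $L^2$ alone, as considered by \citet{martinez}.

\newpage
\appendix
\begin{center}
{\bf\Large Supplementary Materials}
\end{center}

\section{Notation}\label{app:notation}

The symbols $\vee$ and $\wedge$ stand for maximum and minimum, $t_+=t\vee0$, and $\log_+t=(\log t)_+$. On $\R^D$, $|\cdot|_2$ is the Euclidean norm and $|\cdot|_\infty$ the maximum norm. The cardinality of $\calU$ is $|\calU|$. All generators and centers of covers are measurable; the centers need not lie in $\F$. The law of the sample is $P_*$. If $\widehat p$ is not measurable, Theorem~\ref{thm:main} holds in outer probability with the same proof.

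\section{Proof of Lemma~\ref{lem:envelope}}\label{app:lemma}

\begin{proof}
For $\tau\ge\smin$ and $v\in\R^D$, define the flat-topped kernel
\[
\psi_\tau(v)=\prod_{k=1}^D\frac1{\sqrt{2\pi}\,\tau}\exp\left\{-\frac{(|v_k|-r)_+^2}{2(\tau+r)^2}\right\}.
\]
If $|w-v|_\infty\le r$, then $|w_k|\ge(|v_k|-r)_+$ for every $k$. Comparing factor by factor gives
\begin{equation}\label{eq:dominate}
\phi_\sigma(w)\le\psi_\tau(v)\qquad\text{whenever }|w-v|_\infty\le r\text{ and }\tau\le\sigma\le\tau+r.
\end{equation}
Each factor of $\psi_\tau$ consists of a plateau of width $2r$ between the two halves of a Gaussian curve, so
\begin{equation}\label{eq:mass}
\int\psi_\tau(v)\,dv=\left(\frac{2r+\sqrt{2\pi}\,(\tau+r)}{\sqrt{2\pi}\,\tau}\right)^{D}
\le\left(1+\frac{2r}{\smin}\right)^D\le e^{1/(2n^2)}\le1+n^{-2}.
\end{equation}
Let $\calU$ consist of the functions
\[
u_{h,\tau}(y|x)=\int\psi_\tau\big(y-h(z,x)\big)\,dP_Z(z),
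\]
where $h$ runs over a minimal $r$-cover of $\F$ and $\tau$ runs over the integer multiples of $r$ in $[\smin,\smax]$. There are at most $\smax/r$ such multiples, and $\smin$ is one of them. By \eqref{eq:mass} and Tonelli's theorem, $\int u_{h,\tau}\,d\nu\le1+n^{-2}$. Given $g\in\F$ and $\sigma\in[\smin,\smax]$, choose $(h,\tau)$ with $\|g-h\|\le r$ and $\tau\le\sigma\le\tau+r$. Integrating \eqref{eq:dominate} over $z$ gives $p_{g,\sigma}\le u_{h,\tau}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:theorem}

\begin{proof}
Write $\eps=\eps_n^*$ and $q=p_{G,\sigma_*}\in\calP$, and take $r$ and $\calU$ from Lemma~\ref{lem:envelope}.

\medskip\noindent
{\bf Step 1: the number of envelopes.}
Put $T=\xi\{A+\log(n/\smin)\}$, so that $T\ge\xi\ge1$ and $n\eps^2\ge C_3^2T$. Then $r\le n^{-1/2}\le\eps/\sqrt2\le\delta_*$, so \eqref{eq:entropy} applies at $r$. Since $1\le\log r^{-1}\le2D+2\log(n/\smin)$,
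\begin{equation}\label{eq:count}
\begin{aligned}
1+\log|\calU|&\le1+\xi A+2\xi\log r^{-1}+\log\smax\\
&\le(4+4D+\log_+\smax)\,T\le\frac{C_3^2T}{18}\le\frac{n\eps^2}{18}.
\end{aligned}
\end{equation}

\medskip\noindent
{\bf Step 2: the approximating density.}
For $a,b\in\R^D$, completing the square gives
\[
\frac{\phi_{\sigma_*}(y-a)^2}{\phi_{\sigma_*}(y-b)}=e^{|a-b|_2^2/\sigma_*^2}\,\phi_{\sigma_*}(y-2a+b).
\]
By the Cauchy--Schwarz inequality in $z$,
\[
\frac{p_*(y|x)^2}{q(y|x)}\le\int\frac{\phi_{\sigma_*}(y-G_*(z,x))^2}{\phi_{\sigma_*}(y-G(z,x))}\,dP_Z(z).
\]
Integrating first over $y$, and using $|G_*-G|_2^2\le D\dapp^2$ and $C_3^2\ge6D$, we obtain
\begin{equation}\label{eq:chi}
\int\frac{p_*^2}{q}\,d\nu\le e^{D\dapp^2/\sigma_*^2}\le e^{\eps^2/6}.
\end{equation}

\medskip\noindent
{\bf Step 3: one moment bound.}
Call $u\in\calU$ \emph{far} if $u\ge p$ for some $p\in\calP$ with $d_H(p,p_*)>\eps$. This property does not depend on the data. For such $u$ and $p$, the inequality $\sqrt u\le\sqrt p+\sqrt{u-p}$, Cauchy--Schwarz and \eqref{eq:hellinger} give
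\[
\int\sqrt{up_*}\,d\nu\le\int\sqrt{pp_*}\,d\nu+\left(\int(u-p)\,d\nu\right)^{1/2}
\le1-\frac{\eps^2}2+\frac1n\le e^{1/n-\eps^2/2}.
\]
Now $p_*(u/q)^{1/3}=(\sqrt{up_*})^{2/3}(p_*^2/q)^{1/3}$. H\"older's inequality and \eqref{eq:chi} therefore yield
\begin{equation}\label{eq:moment}
\int\Big(\frac uq\Big)^{1/3}p_*\,d\nu
\le\left(\int\sqrt{up_*}\,d\nu\right)^{2/3}\left(\int\frac{p_*^2}q\,d\nu\right)^{1/3}
\le e^{1/n-5\eps^2/18}.
\end{equation}

\medskip\noindent
{\bf Step 4: conclusion.}
If $d_H(\widehat p,p_*)>\eps$, then $\widehat p\le u$ for some far $u$. Since $q\in\calP$, \eqref{eq:mle} shows that this $u$ satisfies
\[
\prod_{i=1}^n\frac{u(Y_i|X_i)}{q(Y_i|X_i)}\ge e^{-\eta_n}.
\]
For each fixed far $u$, apply Markov's inequality to the cube root of the product. By independence and \eqref{eq:moment}, the displayed event has probability at most $\exp\{\eta_n/3+1-5n\eps^2/18\}$. A union bound, \eqref{eq:count} and $\eta_n/3\le n\eps^2/18$ give
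\[
P_*\big(d_H(\widehat p,p_*)>\eps\big)
\le\exp\left\{1+\log|\calU|+\frac{\eta_n}3-\frac{5n\eps^2}{18}\right\}
\le e^{-n\eps^2/6}.\qedhere
\]
\end{proof}

\section{More on the optimization tolerance}\label{app:tolerance}

This example supports Remark~\ref{rem:misprints} and is not used in the proof. Take $D=1$, $\smin=\sigma_*=\smax=1$ and $G_*\equiv0$. Let $\F$ consist of the two constant functions $0$ and $a=n^{-1/4}$. The entropy and approximation conditions hold with $K=\xi=A=1$ and $\dapp=1/n$. For any fixed $C_3>0$ we then have $\eps_n^{*2}=C_3^2(1+\log n)/n\to0$.

The \emph{averaged} log-likelihood at $a$ minus that at $0$ equals $a\bar Y-a^2/2$, where $\bar Y\sim\mathsf N(0,1/n)$ is the sample mean. Consider the estimator that selects $a$ when $\bar Y\ge-a/2$ and selects $0$ otherwise. It maximizes the averaged log-likelihood to within $a^2=n^{-1/2}$, which decreases to zero and is eventually below $n\eps_n^{*2}/6$.

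With probability tending to one this estimator selects $a$. Its squared Hellinger error is then $2(1-e^{-a^2/8})\sim n^{-1/2}/4$, which eventually exceeds $\eps_n^{*2}$. On the other hand, $5e^{-C_1n\eps_n^{*2}}+C_2/n\to0$ for all fixed $C_1>0$ and $C_2$. Hence the tolerance $n\eps_n^{*2}/6$ must refer to the summed log-likelihood, as in \eqref{eq:mle}.

\end{document}
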